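\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\e}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Yamabe flow: general tails, steady solitons and breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conformally flat Yamabe flow on $\R^n$ for initial data with a regular subexponential tail, without symmetry or curvature assumptions. We prove convergence to the steady soliton and find the exact curvature rate, in finite and in infinite time. We also give a necessary and sufficient condition for convergence to a given steady soliton, and we construct type II singularities modeled on steady breathers which are not solitons.
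\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics $g(t)$ on a manifold of dimension $n\ge3$ evolves by the \emph{Yamabe flow} if
\begin{equation}\label{eq-yamabe}
\partial_t g=-R\,g,
\end{equation}
where $R$ is the scalar curvature. Hamilton proposed this flow as a parabolic route to metrics of constant scalar curvature. On closed manifolds, convergence of the normalized flow was proved in increasing generality by Chow \cite{Ch}, Ye \cite{Y}, Schwetlick and Struwe \cite{SS} and Brendle \cite{B1,B2}.

Far less is known on non-compact manifolds. The basic case is that of metrics $g=u^{1-m}\delta_{ij}$ on $\R^n$, for which \eqref{eq-yamabe} becomes
\begin{equation}\label{eq-fde}
u_t=\frac{n-1}{m}\,\Delta u^m,\qquad m=\frac{n-2}{n+2}.
\end{equation}
We write $x=e^s\theta$ with $(s,\theta)\in\cC:=\R\times S^{n-1}$, and
\[
g=(n-1)(n-2)\,\phi\,(ds^2+g_{S^{n-1}}),\qquad \phi=\frac{|x|^2u^{1-m}}{(n-1)(n-2)},\qquad \phi_0=\phi(\cdot,0).
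\]
In this normalization the shrinking cylinders are $\phi=T-t$.

Singularities are expected to be modeled on \emph{Yamabe solitons}, which evolve by diffeomorphisms and scaling. Daskalopoulos and Sesum \cite{DS} classified the locally conformally flat gradient solitons of positive sectional curvature. The steady ones are the traveling waves $\phi=\beta^{-1}\Phi(s-\beta t+K)$, with $\beta>0$ and $K\in\R$. By \cite{DS,Hs} and \cite[Section 2]{CD},
\begin{equation}\label{eq-Phi}
\Phi'>0,\qquad \Phi(\xi)=\xi+o(1)\quad\text{as }\xi\to+\infty .
\end{equation}
We call $\phi=\Phi(s-t)$ the \emph{unit soliton}.

Daskalopoulos, King and Sesum \cite{DKS} treated tails $\phi_0\approx T-Be^{-cs}$, which lead to type I singularities modeled on shrinkers. Choi and Daskalopoulos \cite{CD} proved that if $\beta\phi_0=s+K+o(1)$, then the flow converges to the corresponding steady soliton. They also found the first type II singularities. These occur in finite time when $\phi_0<T$ and $\phi_0\to T$ more slowly than any exponential, and in infinite time when $\phi_0\to\infty$ and $\phi_0=o(s)$. Their argument gives neither a rate nor a model. Choi, Daskalopoulos and King \cite{CDK} obtained the rate $(T-t)^{-1-\gamma}$ and the steady soliton as a model when
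\begin{equation}\label{eq-CDK}
\phi_0<T,\qquad \phi_0=T-(s/A)^{-1/\gamma}+O(s^{-1-1/\gamma}),
\end{equation}
provided that $g_0$ has positive Ricci curvature and $T$ is small. To our knowledge this is the strongest earlier result on these singularities.

In this paper we consider every tail $F$ such that
\[
F>0,\qquad F'>0,\qquad F''/F'\to0\quad\text{as }s\to\infty,\qquad T:=\lim_{s\to\infty}F\in(0,\infty].
\]
Our main result is Theorem \ref{thm-main}. It shows that if $\phi_0=F+O(F')$, then the rescaled flow converges to the steady soliton as $t\to T$. The position and the curvature of the tip are given by a Gaussian average of $\phi_0$. If in addition $F''/F'=o(\Lambda^{-1/2})$, where $\Lambda=\ln(F/F')$, then it suffices that $\phi_0=F+o(\Lambda^{1/2}F')$, and for locally bounded data with $\phi_0\le T$ we obtain
\begin{equation}\label{eq-rate}
\sup_{\R^n}R(\cdot,t)\sim 2\,(F^{-1})'(t)\qquad\text{as }t\to T.
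\end{equation}
Here are some examples.
\[
\begin{array}{c|c|c}
F(s)&\text{error allowed in }\phi_0&\sup R\sim\\ \hline
T-(s/A)^{-1/\gamma}&o(F'\sqrt{\ln s})&2\gamma A\,(T-t)^{-1-\gamma}\\
T-1/\ln s&o(F'\sqrt{\ln s})&2(T-t)^{-2}e^{1/(T-t)}\\
T-e^{-s^\gamma},\ 0<\gamma<1&O(F')&\frac2\gamma(T-t)^{-1}|\ln(T-t)|^{1/\gamma-1}\\
s^\gamma,\ \gamma>0&o(F'\sqrt{\ln s})&\frac2\gamma\,t^{1/\gamma-1}\\
\ln s&o(F'\sqrt{\ln s})&2e^t
\end{array}
\]
The first line removes the curvature and smallness assumptions of \cite{CDK} and enlarges the error in \eqref{eq-CDK}. The error $o(\Lambda^{1/2}F')$ is optimal for \eqref{eq-rate}, by Proposition \ref{prop-sharp}. The condition $F''/F'\to0$ cannot be relaxed to smallness of $F''/F'$, because there are shrinkers with tails $T-Be^{-cs}$ and $c$ arbitrarily small \cite{DKS}.

In Section \ref{sec-stability} we return to the stability theorem of \cite{CD}. Let $\beta\phi_0=s+p$ with $p=o(\sqrt{\ln s})$. We prove that the flow converges to the soliton with parameters $\beta,K$ \emph{if and only if} the Gaussian average of $p$, with center $s$ and variance $\frac2{n-2}\ln s$, tends to $K$. For $p=O(s^\alpha)$ with $\alpha<1/2$, the same condition is equivalent to convergence together with a uniform tail bound. We do not know whether the tail bound can be omitted in this larger class.

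One may ask whether all the type II singularities of \cite{CD} are modeled on the steady soliton. In Section \ref{sec-breather} we show that they are not. Perturbations of size $F'(F/F')^\alpha$, with $\alpha>0$ as small as we please, produce singularities modeled on a \emph{steady breather}. This is a complete eternal solution of bounded curvature which is periodic in time up to isometry, but is not a soliton. Topping \cite{T} constructed nontrivial expanding breathers for the Ricci flow by a different method.

The proofs rest on a local estimate, shown in Section \ref{sec-outer}, which compares the flow on a neck with the linear heat equation in logarithmic time. In Section \ref{sec-tip} we pass from the neck to the tip. The division into these two regions follows \cite{CDK}. The use of barriers with infinite boundary values, and of an $L^1$ comparison with two nearby solitons, comes from \cite{CD}. That a slowly decaying tail determines the position of a front is an idea of Hamel and Roques \cite{HR} for the KPP equation. Our stability criterion is an analogue of those of Bramson \cite{Br} for that equation and of Repnikov and Eidelman \cite{RE} for the heat equation.

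\section{Asymptotics in the Outer Region}\label{sec-outer}

Throughout, $u$ is the solution of \eqref{eq-fde} with data $0\le u_0\in L^1_{loc}(\R^n)$ constructed by Herrero and Pierre \cite{HP}. It is the increasing limit of solutions with bounded, compactly supported data. These are in turn limits of smooth positive solutions, so $u$ may be compared with classical barriers.

We use the following standard facts; see \cite{HP,DK,V,LSU}. If $u$ is locally bounded at some time, then it is locally bounded and continuous at all later times. Where $u$ lies between positive constants it is smooth and obeys the usual interior estimates. The Aronson--B\'enilan inequality holds:
\begin{equation}\label{eq-AB}
u_t\le\frac{u}{(1-m)t},\qquad\text{that is,}\qquad \phi_t\le \frac\phi t .
\end{equation}
Finally, two solutions satisfy Kato's inequality
\begin{equation}\label{eq-Kato}
\frac d{dt}\int(u_1-u_2)_+\,\chi\,dx\le\frac{n-1}m\int(u_1^m-u_2^m)_+\,\Delta\chi\,dx,\qquad 0\le\chi\in C_c^\infty(\R^n).
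\end{equation}

Set $a=1/(n-2)\le1$. On $\cC$, equation \eqref{eq-fde} reads
\begin{equation}\label{eq-phi}
\phi_t=a\,\Delta\ln\phi+\tfrac14|\nabla\ln\phi|^2-1 ,
\end{equation}
and we have
\begin{equation}\label{eq-mass}
u\,dx=c(n)\,\phi^{\frac{n+2}4}e^{\frac{n-2}2s}\,ds\,d\theta.
\end{equation}
Equation \eqref{eq-phi} is invariant under translations in $s$ and $t$, and under $\phi\mapsto\beta\phi(\cdot,t/\beta)$. We denote by $P_\tau=e^{a\tau\Delta}$ the heat semigroup of $\cC$. On functions of $s$ it is convolution with the Gaussian of variance $2a\tau$.

We first follow a neck while its remaining lifespan decreases by a bounded factor. Nothing is assumed outside the neck.

\begin{lemma}\label{lem-step}
There is $C_0=C_0(n)$ with the following property. Let $0\le\delta\le1/100$ and $\rho\ge C_0$. Let $\phi$ be a solution for $t\ge-1$, put $h=\phi+t$, and assume that
\[
|h(\cdot,-1)|\le\delta+\tfrac12e^{|s|-\rho}\qquad\text{for }|s|\le\rho .
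\]
Let $h^\circ$ equal $h(\cdot,-1)$ for $|s|\le\rho$ and $0$ elsewhere. Then for $|s|\le\rho-C_0$,
\begin{align}
|h(\cdot,-e^{-\tau})|&\le C_0(\delta+e^{|s|-\rho}),&&0\le\tau\le2,\label{eq-step1}\\
|h(\cdot,-e^{-\tau})-P_\tau h^\circ|&\le C_0(\delta^2+e^{|s|-\rho}),&&1\le\tau\le2.\label{eq-step2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma=20\cdot9^8$ and assume $\rho\ge\Gamma+2$. For $-1\le t\le-e^{-2}$ put
\[
E=2e^{\Gamma(t+1)-\rho}\cosh s,\qquad X^\pm=|t|\pm\delta\ge\tfrac1{10}.
\]
On $\{E<1\}\subset\{|s|<\rho\}$ define
\[
\phi^+=X^+(1-E)^{-1},\qquad\phi^-=X^-(1-E)^8 .
\]
With $r=E/(1-E)$, the function $\omega=-\ln(1-E)$ satisfies $\omega_t=\Gamma r$, $\omega_s=r\tanh s$ and $\omega_{ss}=r+\omega_s^2$. Hence
\[
\phi^+_t+1=-r+\Gamma X^+r(1+r)\ge r+\tfrac54r^2\ge a\omega_{ss}+\tfrac14\omega_s^2,
\]
so $\phi^+$ is a supersolution of \eqref{eq-phi}. Next,
\[
\phi^-_t+1\le8r-8\Gamma X^-r(1+r)^{-8},\qquad -8a\omega_{ss}+16\omega_s^2\ge-8r+8\omega_s^2 .
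\]
Thus $\phi^-$ is a subsolution provided that $2r\le\Gamma X^-r(1+r)^{-8}+r^2\tanh^2s$. For $r\le8$ this holds by the choice of $\Gamma$. For $r\ge8$ we have $\cosh s\ge\frac49e^{\rho-\Gamma}\ge2$, so $\tanh^2s\ge3/4$ and it holds again.

At $t=-1$ we have $E\ge e^{|s|-\rho}$, and therefore $\phi^-\le\phi\le\phi^+$. On $\{E=1\}$ we have $\phi^-=0$ and $\phi^+=\infty$. The comparison principle gives \eqref{eq-step1}. It also gives $C_1=C_1(n)$ such that $v=\phi/|t|$ satisfies $|v-1|\le1/2$ for $|s|\le\rho-C_1$.

For \eqref{eq-step2} we use the time $\tau=-\ln|t|$. Put $b=(n-2)/4$ and
\[
y=\frac{v^{b+1}-1}{b+1},\qquad z=\frac{v^b-1}b,\qquad Q=z-y .
\]
Both $Q$ and $y-(v-1)$ vanish to second order at $v=1$. Equation \eqref{eq-phi} becomes $y_\tau=a\Delta y+y+(a\Delta-b)Q$. Let $\chi(s)$ be a cutoff equal to $1$ for $|s|\le\rho-C_1-3$ and to $0$ for $|s|\ge\rho-C_1-2$. By Duhamel's formula,
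\begin{multline}\label{eq-Duhamel}
e^{-\tau}\chi y(\tau)-P_\tau(\chi y(0))\\
=\int_0^\tau e^{-\tau'}P_{\tau-\tau'}\big[(a\Delta-b)(\chi Q)-2a(\chi'z)_s+a\chi''z\big]\,d\tau' .
\end{multline}

Let $W=\delta^2+e^{|s|-\rho}$. If $|f|\le W$, then $|\nabla^jP_\tau f|\le C\tau^{-j/2}W$ for $j\le2$ and $\tau\le2$. By \eqref{eq-step1}, and since $W\ge1/C$ on the support of $\chi'$, we have
\[
|\chi Q|+|\chi'z|+|\chi''z|\le CW.
\]
This bounds the right side of \eqref{eq-Duhamel} by $CW$, except for the term $\Delta(\chi Q)$ with $\tau'\ge1/2$.

For those times we use the equation
\[
h_t=a\phi^{-1}\Delta h+a(b-1)\phi^{-2}\nabla\phi\cdot\nabla h,
\]
whose coefficients have bounded derivatives by interior regularity. Linear estimates and \eqref{eq-step1} give $|\nabla^jv|\le C(\delta+e^{|s|-\rho})$ for $j=1,2$ on the support of $\chi$. Hence $|\Delta(\chi Q)|\le CW$ there.

Finally, $|\chi y(0)-h^\circ|\le CW$ on $\cC$. Since $h=e^{-\tau}(v-1)$, we also have $|e^{-\tau}y-h|\le CW$ where $\chi=1$. This proves \eqref{eq-step2}.
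\end{proof}

We now iterate the lemma. The quadratic errors are summable when $\alpha<1/2$.

\begin{prop}\label{prop-outer}
There is $\mu=\mu(n)\ge2$ such that for all $0<\alpha<1/2$ and $B\ge1$ there are constants $A,\Xi$ with the following property. Let $\Xi\le\xi\le L$, let $\phi$ be a solution for $t\ge-L$, and put $h=\phi+t$. Let $H_0$ be a function on $\cC$ such that
\[
H_0=h(\cdot,-L)\ \text{ for }|s|\le\mu\ln L,\qquad|H_0|\le BL^\alpha\max(1,L^{-\mu}e^{|s|})\ \text{ on }\cC .
\]
Put $H(\cdot,t)=P_{\ln(L/|t|)}H_0$. Assume that one of the two functions $|H|$, $|h|$ is at most $B|t|^\alpha$ on $\{|s|\le\mu\ln|t|,\ -L\le t\le-\xi\}$. Then
\[
|h(0,\theta,-\xi)|\le A\xi^\alpha,\qquad\text{and}\qquad|h-H|(0,\theta,-\xi)\le A\xi^{2\alpha-1}\quad\text{if }\xi\le L/e .
\]
\end{prop}

\begin{proof}
If $\xi>L/e$, apply \eqref{eq-step1} after scaling. Otherwise write $\xi=Le^{-J\tau}$ with $J\in\mathbb N$ and $1\le\tau\le2$. Put
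\[
\xi_j=Le^{-j\tau},\qquad\rho_j=\mu\ln\xi_j,\qquad\delta_j=2B\xi_j^{\alpha-1},\qquad H_j=H(\cdot,-\xi_j).
\]
Let $h_j$ equal $h(\cdot,-\xi_j)$ for $|s|\le\rho_j$ and $0$ elsewhere. We claim that for $j\le J$,
\begin{equation}\label{eq-induct}
|h_j-H_j|\le A_1\xi_j^{2\alpha-1}+\tfrac14\xi_je^{|s|-\rho_j}\qquad\text{on }\cC .
\end{equation}
The constants are chosen in the order $\mu$, $A_1$, $\Xi$. For $j=0$ the claim holds when $\Xi$ is large.

Assume \eqref{eq-induct} for some $j<J$. Under either hypothesis, $|h_j|\le\xi_j(\delta_j+\frac12e^{|s|-\rho_j})$ when $\Xi$ is large. If $\mu\ge C_0$, then $\rho_{j+1}\le\rho_j-C_0$, and Lemma \ref{lem-step} gives
\[
|h_{j+1}-P_\tau h_j|\le C_0\xi_j(\delta_j^2+e^{|s|-\rho_j})\qquad\text{for }|s|\le\rho_{j+1}.
\]
For $|s|>\rho_{j+1}$ we have $h_{j+1}=0$. Once $\delta_j\le1/100$, we get there
\[
|P_\tau h_j|\le\xi_j\delta_j+C\xi_je^{|s|-\rho_j}\le\tfrac18\xi_{j+1}e^{|s|-\rho_{j+1}}+C\xi_je^{|s|-\rho_j}.
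\]
Since $H_{j+1}=P_\tau H_j$, we may apply $P_\tau$ to \eqref{eq-induct} and add, obtaining
\[
|h_{j+1}-H_{j+1}|\le(A_1+4C_0B^2)\,\xi_j^{2\alpha-1}+\big(\tfrac18+C(n)e^{-\mu}\big)\xi_{j+1}e^{|s|-\rho_{j+1}} .
\]
Choose $\mu$ so that $C(n)e^{-\mu}\le1/8$, and $A_1$ so that $(A_1+4C_0B^2)e^{2\alpha-1}\le A_1$. This closes the induction. The proposition follows on taking $j=J$ and $s=0$.
\end{proof}

\section{Convergence at the Tip}\label{sec-tip}

In this section we show that the behavior on the neck determines the limit of the whole solution.

A \emph{front} is a positive $C^1$ function $\cT$ on a half-line $[\sigma_0,\infty)$ such that $\cT'>0$ and $\cT'(\sigma+s)/\cT'(\sigma)\to1$ as $\sigma\to\infty$, locally uniformly in $s$. One should think of $\cT(\sigma)$ as the time at which the tip passes $s=\sigma$. We put
\[
T=\lim_{\sigma\to\infty}\cT(\sigma),\qquad\Sigma=\cT^{-1},\qquad\beta=1/\cT'(\sigma),\qquad L=\beta\cT(\sigma).
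\]
As $\sigma\to\infty$ we have $\beta(\cT(\sigma+s)-\cT(\sigma))\to s$ locally uniformly. Consequently
\begin{equation}\label{eq-L}
L\to\infty,\qquad\beta\,(T-\cT(\sigma))\to\infty .
\end{equation}
The rescaled solutions, defined for $t\ge-L$, are
\begin{equation}\label{eq-rescale}
\begin{split}
\phi^\sigma(s,\theta,t)&=\beta\,\phi\big(\sigma+s,\theta,\cT(\sigma)+t/\beta\big),\\
u^\sigma(x,t)&=(\beta e^{2\sigma})^{\frac1{1-m}}u\big(e^\sigma x,\cT(\sigma)+t/\beta\big).
\end{split}
\end{equation}

\begin{definition}\label{def-follow}
Let $0<\alpha<1/2$ and $\eta,k\in\R$. The solution \emph{follows} the front $\cT$ with parameters $\alpha,\eta,k$ if there are $A$ and $\Xi\ge1$ such that for all large $\sigma$,
\begin{equation}\label{eq-O1}
|\phi^\sigma(0,\theta,-\xi)-\xi|\le A\xi^\alpha\le\xi/2\qquad\text{for }\Xi\le\xi\le L,
\end{equation}
and, as $\sigma\to\infty$, locally uniformly in $\xi\ge\Xi$,
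\begin{equation}\label{eq-O2}
|\phi^\sigma(0,\theta,-\xi)-\xi-\eta\xi^\alpha\cos k\sigma|\le A\xi^{2\alpha-1}+o(1).
\end{equation}
\end{definition}

Except in Section \ref{sec-breather} we shall have $\eta=k=0$. For the rest of this section we assume that $u$ follows $\cT$. Write $\xi=s-t$ and change the base point from $\sigma$ to $\sigma+s$. On each compact subset of $\{\xi>\Xi\}$ we find, as $\sigma\to\infty$,
\begin{equation}\label{eq-O3}
\xi/4\le\phi^\sigma\le2\xi,\qquad|\phi^\sigma-\xi-\eta\xi^\alpha\cos k(\sigma+s)|\le A\xi^{2\alpha-1}+o(1).
\end{equation}

\begin{lemma}\label{lem-mass}
For every $c$ there is $C$ such that for all $t\in\R$,
\[
\limsup_{\sigma\to\infty}\int_{\{s\le t+c\}}u^\sigma(x,t)\,dx\le Ce^{\frac{n-2}2t}.
\]
\end{lemma}

\begin{proof}
Let $c'=\max(c+1,\Xi+3)$. Let $\chi(s)$ be a cutoff equal to $1$ for $s\le c'$ and to $0$ for $s\ge c'+1$. Put $\mathcal M(\sigma)=\int u^\sigma(x,0)\chi(s)\,dx$ and $t_\sigma=\beta(\cT(\sigma+1)-\cT(\sigma))$, so that $t_\sigma\to1$. By \eqref{eq-O3}, $\phi^\sigma$ is bounded for $c'\le s\le c'+2$ and $0\le t\le2$. Testing \eqref{eq-fde} with $\chi(s-1)$ gives
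\[
\int u^\sigma(x,t_\sigma)\chi(s-1)\,dx\le\mathcal M(\sigma)+C.
\]
By \eqref{eq-mass}, the left side equals $(e^{(n-2)/2}+o(1))\mathcal M(\sigma+1)$. Thus $\mathcal M(\sigma+1)\le\frac34(\mathcal M(\sigma)+C)$ for large $\sigma$. Since $\mathcal M$ is locally bounded, it is bounded. The lemma follows from \eqref{eq-mass} on changing the base point to $\Sigma(\cT(\sigma)+t/\beta)=\sigma+t+o(1)$.
\end{proof}

A smooth positive solution $V$ of \eqref{eq-fde} on $\R^n\times\R$, with cylindrical factor $\Psi$, is called a \emph{model with phase $\vartheta$} if
\begin{itemize}
\item $\Psi-\xi-\eta\xi^\alpha\cos(ks+\vartheta)\to0$ as $\xi=s-t\to\infty$, uniformly in $(\theta,t)$;
\item $\int_{\{s\le t+c\}}V(x,t)\,dx\to0$ as $t\to-\infty$, for every $c$.
\end{itemize}
When $\eta=0$ the unit soliton is a model, by \eqref{eq-Phi} and \eqref{eq-mass}.

\begin{prop}\label{prop-L1}
Let $V$ be a model with phase $\vartheta$. If $\sigma_j\to\infty$ and $k\sigma_j\to\vartheta$ modulo $2\pi$, then $u^{\sigma_j}(\cdot,t)\to V(\cdot,t)$ in $L^1_{loc}(\R^n)$ for every $t$.
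\end{prop}

\begin{proof}
Fix $\delta>0$. By \eqref{eq-O3} there is $c$ such that on any compact subset of $\{s-t\ge c\}$, for large $j$,
\[
V(\cdot,t+\delta)\le u^{\sigma_j}(\cdot,t)\le V(\cdot,t-\delta).
\]
Let $t_1<t$, and let $\chi\in C_c^\infty(\R^n)$ be a cutoff equal to $1$ on a ball containing $\{s\le t+c\}$. We apply \eqref{eq-Kato} to $u^{\sigma_j}$ and $V(\cdot,\cdot-\delta)$ on $[t_1,t]$. For large $j$ its right side vanishes, so
\[
\int\big(u^{\sigma_j}(x,t)-V(x,t-\delta)\big)_+\chi\,dx\le\int_{\{s\le t_1+c\}}u^{\sigma_j}(x,t_1)\,dx .
\]
Let $j\to\infty$ and then $t_1\to-\infty$. By Lemma \ref{lem-mass}, the left side tends to $0$ as $j\to\infty$. In the same way, the second property of a model gives $(V(\cdot,t+\delta)-u^{\sigma_j}(\cdot,t))_+\to0$ in $L^1_{loc}$. Now let $\delta\to0$.
\end{proof}

To control the curvature we need the condition
\begin{equation}\label{eq-B}
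\text{for some }t_0\in[0,T),\quad u(\cdot,t_0)\in L^\infty_{loc}(\R^n)\ \text{ and }\ \phi(\cdot,t_0)\le T-t_0 .\tag{B}
\end{equation}
The last inequality is void if $T=\infty$. If $T<\infty$, the condition $\phi_0<T$ of \cite{CD,CDK} is the case $t_0=0$. Some restriction is needed there, since data lying above a large shrinking sphere survive past $T$, whatever their tail.

\begin{prop}\label{prop-smooth}
Assume \eqref{eq-B}. Then $g(t)$ is smooth and complete, with bounded curvature, for $t<T$ close to $T$. Every sequence $u^{\sigma_j}$ with $\sigma_j\to\infty$ has a subsequence which converges in $C^\infty_{loc}(\R^n\times\R)$ to a positive solution. Moreover, there is $C$ such that for all large $c$,
\begin{equation}\label{eq-farcurv}
\limsup_{t\to T}\ \frac1{\Sigma'(t)}\sup_{\{s\ge\Sigma(t)+c\}}|\Rm(\cdot,t)|\le\frac Cc .
\end{equation}
\end{prop}

\begin{proof}
For $t_0<t<T$ the solution is continuous, and by \eqref{eq-O1} it is positive for large $|x|$. By \eqref{eq-AB} we have $\Delta u^m\le Cu^m$ locally. Hence $u$ is positive everywhere, and so it is smooth. If $T<\infty$, comparison with the cylinder and the strong maximum principle give $\phi<T-t$ for $t_0<t<T$.

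\emph{Step 1: a bound on $\phi$.} Let $c=\Xi+3$ and $\Omega(t)=\{s\le\Sigma(t)+c\}\subset\R^n$. Fix $t_1\in(t_0,T)$ with $\Sigma(t_1)$ large. For $t_1\le t'\le t$, \eqref{eq-O3} gives on $\partial\Omega(t')$
\[
t'+\phi(\cdot,t')\le t'+2c/\Sigma'(t')\le\cT(\Sigma(t')+3c)\le\cT(\Sigma(t)+3c)\le t+4c/\Sigma'(t).
\]
Since $\phi\to0$ as $s\to-\infty$, the number $t_2=t_1+\sup_{\Omega(t_1)}\phi(\cdot,t_1)$ is less than $T$. For $t\ge t_2$ we compare, on $\bigcup_{t_1\le t'\le t}\Omega(t')\times\{t'\}$, with the cylinder which vanishes at time $t+4c/\Sigma'(t)$. This gives $\phi(\cdot,t)\le4c/\Sigma'(t)$ on $\Omega(t)$. Therefore, on any bounded time interval and for large $\sigma$,
\begin{equation}\label{eq-inner}
\phi^\sigma\le5c\qquad\text{for }s\le t+c-1 .
\end{equation}

\emph{Step 2: bounds on $u$.} For $D\ge1$ consider
\[
\phi_1=\tfrac12(-1-t)+De^s\quad(t\le-1),\qquad\phi_2=\frac{De^{2s}}{\sqrt{e^{2s}+r^2}},\quad r=\frac{3(t+1)}{4D}\quad(t\ge-1).
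\]
Both are supersolutions of \eqref{eq-phi}. For $\phi_1$, put $y=De^s/\phi_1\in(0,1]$. The right side of \eqref{eq-phi} is
\[
ay(1-y)+\tfrac14y^2-1\le-\tfrac12=\partial_t\phi_1.
\]
For $\phi_2$, put $y=e^{2s}/(e^{2s}+r^2)$. The right side is
\[
-2ay(1-y)-y+\tfrac14y^2\le-\tfrac34y\le\partial_t\phi_2 .
\]
We use $\phi_1$ on the ball $\{s\le c\}$ for $-10c-1\le t\le-1$, and then $\phi_2$ for $-1\le t\le0$. By \eqref{eq-O3} and \eqref{eq-inner}, they dominate $\phi^\sigma$ on the parabolic boundary if $D$ is large, independently of $\sigma$. Thus $\phi^\sigma(\cdot,0)\le\frac43D^2e^{2s}$, which is a uniform bound for $u^\sigma(\cdot,0)$ on this ball.

Changing the base point and using \eqref{eq-O3}, we see that $u^\sigma$ is bounded on each compact subset of $\R^n\times\R$ for large $\sigma$. By \eqref{eq-AB}, $\Delta(u^\sigma)^m\le Cu^\sigma/(L+t)$, and the right side tends to $0$ locally uniformly. The lower bound \eqref{eq-O3} on large spheres therefore extends to their interiors, by the minimum principle. Interior estimates now give smooth compactness.

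\emph{Step 3: the curvature on the neck.} Now let $c$ be any large number, let $t$ be close to $T$, and let $s\ge\Sigma(t)+c$. The quantity $d=\cT(s)-t$ satisfies
\[
d\ge\tfrac c2\max\big(\cT'(s),1/\Sigma'(t)\big).
\]
By \eqref{eq-O1}, we have $d/4\le\phi(s',\theta,t')\le5d$ for $|s'-s|\le1$ and $t-\min(t,d)\le t'\le t$. In particular $g(t)$ is complete. Interior estimates for the solution $d^{-1}\phi(\cdot,t+d\,\cdot)$ give
\[
|\Rm|(s,\theta,t)\le C/\min(t,d).
\]
Since $t\Sigma'(t)\to\infty$ by \eqref{eq-L}, this proves \eqref{eq-farcurv} and the boundedness of the curvature.
\end{proof}

\begin{remark}\label{rem-L1}
The conclusion of Proposition \ref{prop-L1} persists if $u_0$ is changed by a function $\psi\in L^1(\R^n)$. Indeed, by $L^1$ contraction and \eqref{eq-mass}, $u^\sigma(\cdot,t)$ changes in $L^1$ by at most $\beta^{(n+2)/4}e^{-(n-2)\sigma/2}\|\psi\|_{L^1}$. This tends to $0$ because $\ln\beta=o(\sigma)$.
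\end{remark}

\section{Type II Singularities}\label{sec-type2}

A function $F\in C^2([s_*,\infty))$ is an \emph{admissible tail} if $F>0$, $F'>0$ and $F''/F'\to0$ as $s\to\infty$. Such a function is itself a front, so $F/F'\to\infty$. We put
\[
T=\lim_{s\to\infty}F,\qquad\Lambda=\ln(F/F').
\]
Then $\Lambda\to\infty$ and $\Lambda'\to0$. We extend $F$ to a $C^2$ function on $\R$ which has $F'>0$ and is linear near $-\infty$.

Given $u_0$, let $f=\phi_0$ for $s\ge s_*$ and $f=F$ for $s<s_*$, where $s_*$ is increased if necessary. A bar denotes the mean over $S^{n-1}$. For large $\sigma$ we define $\ell(\sigma)$ and $\cT(\sigma)$ by
\begin{equation}\label{eq-defT}
e^{\ell}\,(P_\ell F')(\sigma)=F(\sigma),\quad\tfrac12\Lambda(\sigma)\le\ell\le2\Lambda(\sigma),\qquad\cT(\sigma)=(P_{\ell(\sigma)}\bar f\,)(\sigma).
\end{equation}
We shall see that $\ell$ is well defined and that $\ell\sim\Lambda$.

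\begin{thm}\label{thm-main}
Let $F$ be an admissible tail and $0\le u_0\in L^1_{loc}(\R^n)$. Assume that one of the following holds as $s\to\infty$, uniformly in $\theta$:
\begin{itemize}
\item[(i)] $\phi_0=F+O(F')$;
\item[(ii)] $F''/F'=o(\Lambda^{-1/2})$ and $\phi_0=F+o(\Lambda^{1/2}F')$.
\end{itemize}
Then $\cT$ is a front with limit $T$, its inverse satisfies $\Sigma(t)\sim F^{-1}(t)$ as $t\to T$, and the following statements hold.
\begin{itemize}
\item[(a)] As $\sigma\to\infty$, the rescaled solutions \eqref{eq-rescale} converge to the unit soliton in $L^1_{loc}(\R^n)$ at every time.
\item[(b)] If \eqref{eq-B} holds, then the convergence is in $C^\infty_{loc}(\R^n\times\R)$, and
\[
\sup_{\R^n}R(\cdot,t)\sim2\Sigma'(t),\qquad\sup_{\R^n}|\Rm(\cdot,t)|\sim c_n\Sigma'(t)\qquad\text{as }t\to T,
\]
where $c_n$ is the supremum of $|\Rm|$ on the unit soliton. If $T<\infty$, the solution vanishes at $T$ and the singularity is of type II, that is, $(T-t)\sup|\Rm|$ is unbounded.
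\item[(c)] In case \textup{(ii)} we have $\Sigma'(t)\sim(F^{-1})'(t)$. The same is true in case \textup{(i)} if $T<\infty$ and $q=F'/(T-F)$ satisfies $q(s')\sim q(s)$ whenever $s'\sim s\to\infty$.
\end{itemize}
\end{thm}

The proof uses the following estimates for the heat equation.

\begin{lemma}\label{lem-heat}
Let $\tilde F\in C^{1,1}_{loc}(\R)$ satisfy $\tilde F'>0$ and $|\tilde F''|\le\e\tilde F'$, with $\e\le1$. Put $G(s,\tau)=P_\tau\tilde F'(s)$. Then for $\tau,N\ge0$,
\begin{equation}\label{eq-G}
|G_s|\le\e G,\qquad\Big|\ln\frac{G(s,\tau+N)}{G(s,\tau)}\Big|\le C(\e\sqrt N+\e^2N).
\end{equation}
If $|E|\le\tilde F'$ on $\cC$, then $|P_\tau E|\le G$, and for $\tau\ge1$,
\begin{equation}\label{eq-E}
|\nabla P_\tau E|+|\Delta P_\tau E|\le C(\e+\tau^{-1/2})\,G,\qquad|G_\tau|\le C\e G .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $G_s=P_\tau\tilde F''$. It implies that $G(s+r,\tau)/G(s,\tau)$ lies between $e^{-\e|r|}$ and $e^{\e|r|}$. Integrating against the Gaussian of variance $2aN$ gives the second.

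For \eqref{eq-E}, write $P_\tau=P_NP_{\tau-N}$ with $N=\min(\tau,\e^{-2})\ge1$. We have
\[
|P_{\tau-N}E|(s+r,\theta)\le G(s,\tau-N)e^{\e|r|}\le CG(s,\tau)e^{\e|r|}.
\]
The gradient and the Laplacian of the kernel of $P_N$ have $L^1$ norm at most $CN^{-1/2}$ with the weight $e^{\e|r|}$. This proves the first bound. The second follows from the first and $G_\tau=a\,\partial_sP_\tau\tilde F''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
All asymptotics refer to $\sigma\to\infty$, and $\Lambda$ stands for $\Lambda(\sigma)$.

\emph{Step 1: localization.} Let $I=\{|s-\sigma|\le(50+3\mu)\Lambda\}$. Since $\Lambda'\to0$, we have $\Lambda=o(\sigma)$ and $\Lambda(s)\sim\Lambda$ on $I$. Put
\[
\e=\sup_I|F''/F'|,\qquad M=1+\sup_{I\times S^{n-1}}|\phi_0-F|/F' .
\]
In both cases (i) and (ii),
\begin{equation}\label{eq-small}
\e\to0,\qquad M\e\to0,\qquad M^2/\Lambda\to0 .
\end{equation}
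Let $\tilde F$ be the $C^1$ function which equals $F$ on $I$ and is linear on both sides of $I$. Let $\tilde f=f$ on $I\times S^{n-1}$ and $\tilde f=\tilde F$ elsewhere. Lemma \ref{lem-heat} applies to $\tilde F$ and $E=(\tilde f-\tilde F)/M$. In particular $G(\sigma,\tau)=F'(\sigma)e^{o(\Lambda)}$ for $\tau\le2\Lambda$.

For large $\sigma$ we have $F'(s)\le F'(\sigma)e^{|s-\sigma|/2}$ for all $s\in\R$. Hence $f-\tilde f$ and $F'-\tilde F'$, which vanish on $I$, are bounded by $CF'(\sigma)e^{|s-\sigma|}$. For $\Lambda/2\le\tau\le2\Lambda$, the Gaussian centered at $\sigma$ is at most $e^{-6|s-\sigma|}$ outside $I$. It follows that at $s=\sigma$ and for these $\tau$, the functions $P_\tau(f-\tilde f)$ and $P_\tau(F'-\tilde F')$ and their first derivatives in $s$ and $\tau$ are $O(e^{-\Lambda}F'(\sigma))=o(G)$.

\emph{Step 2: $\cT$ is a front.} On $[\Lambda/2,2\Lambda]$ the function $\tau+\ln P_\tau F'(\sigma)-\ln F(\sigma)$ equals $\tau-\Lambda+o(\Lambda)$. Its $\tau$-derivative is $1+o(1)$ and its $\sigma$-derivative is $o(1)$. Thus $\ell$ is well defined and $C^1$, with $\ell\sim\Lambda$ and $\ell'\to0$.

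By Lemma \ref{lem-heat} and \eqref{eq-small}, uniformly on $\cC$ and for $\tau\ge\Lambda/3$,
\begin{equation}\label{eq-deriv}
|\partial_sP_\tau\tilde f-G|+|\nabla_\theta P_\tau\tilde f|+|\partial_\tau P_\tau\tilde f|\le o(1)\,G .
\end{equation}
Therefore
\begin{equation}\label{eq-Tprime}
\cT'(\sigma)\sim G(\sigma,\ell)\sim P_\ell F'(\sigma)=F(\sigma)e^{-\ell}.
\end{equation}
Since $(\ln F-\ell)'\to0$, we get $\cT'(\sigma+s)\sim\cT'(\sigma)$ locally uniformly in $s$.

The function $\mathcal F=P_\tau\tilde F$ satisfies $|\mathcal F_\tau|\le\e\mathcal F_s$, so $\tilde F(s-\e\tau)\le\mathcal F(s,\tau)\le\tilde F(s+\e\tau)$. Also $|\cT(\sigma)-\mathcal F(\sigma,\ell)|\le2MG(\sigma,\ell)$. As $M\e\to0$, the value $\cT(\sigma)$ lies between $\mathcal F(\sigma-4M,\ell)$ and $\mathcal F(\sigma+4M,\ell)$. Hence
\begin{equation}\label{eq-position}
|F^{-1}(\cT(\sigma))-\sigma|\le4M+\e\ell=o(\Lambda).
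\end{equation}
So $\cT$ is a front with limit $T$, and $\Sigma\sim F^{-1}$. Since $(\ln F)'=e^{-\Lambda(s)}$, we also get $\cT\sim F$, and then $L\sim e^\ell$ by \eqref{eq-Tprime}.

\emph{Step 3: the solution follows $\cT$.} We apply Proposition \ref{prop-outer} to $\phi^\sigma$ with
\[
H_0(s,\theta)=\beta\big(\tilde f(\sigma+s,\theta)-\cT(\sigma)\big).
\]
This agrees with $\phi^\sigma(\cdot,-L)-L$ for $|s|\le\mu\ln L$. For $1\le\xi\le L$,
\[
H(s,\theta,-\xi)=\beta\big(P_\tau\tilde f(\sigma+s,\theta)-\cT(\sigma)\big),\qquad\tau=\ln(L/\xi)=\ell-\ln\xi+o(1).
\]
By \eqref{eq-G} and \eqref{eq-Tprime}, we have $\beta G(\sigma+s,\tau')\le Ce^{\e|s|}\xi^{C\e}$ for $\tau'$ between $\tau$ and $\ell$. If $\tau\ge\Lambda/3$, integration of \eqref{eq-deriv} gives
\begin{equation}\label{eq-H}
|H(s,\theta,-\xi)|\le C\big(|s|+o(1)(1+\ln\xi)\big)e^{\e|s|}\xi^{C\e}.
\end{equation}
If $\tau<\Lambda/3$, then $\ln\xi\ge\Lambda/2\ge M$. In this case we integrate the derivatives of $\mathcal F$ only, and use $|P_\tau\tilde f-\mathcal F|\le MG$. This gives \eqref{eq-H} with $o(1)$ replaced by $1$.

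In both cases $|H(s,\theta,-\xi)|\le B\xi^{1/8}e^{|s|/(8\mu)}$, with $B$ independent of $\sigma$. So the hypotheses of Proposition \ref{prop-outer} hold with $\alpha=1/4$. By \eqref{eq-H}, $H(0,\theta,-\xi)\to0$ locally uniformly in $\xi$. Thus the solution follows $\cT$ with $\eta=k=0$, and (a) follows from Proposition \ref{prop-L1}.

\emph{Step 4: the curvature.} Under \eqref{eq-B}, Proposition \ref{prop-smooth} makes the convergence smooth. The unit soliton has $R=\Phi'/\Phi>0$. Its function $u^m$ is therefore radial and superharmonic, hence radially decreasing. This means that $\Phi'/\Phi\le2$, with equality at the origin. The two rates now follow from smooth convergence and \eqref{eq-farcurv}. If $T<\infty$, the solution vanishes at $T$ because $\phi\le T-t$, and $(T-t)\Sigma'(t)\to\infty$ by \eqref{eq-L}. This proves (b).

\emph{Step 5: the explicit rate.} Let $s'=F^{-1}(\cT(\sigma))$. We must show that $\cT'(\sigma)\sim F'(s')$. In case (ii) we have $\e\sqrt\ell\to0$. Then \eqref{eq-G} and \eqref{eq-Tprime} give $\cT'(\sigma)\sim F'(\sigma)$, and \eqref{eq-position} gives $F'(s')\sim F'(\sigma)$.

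In the other case, $q\to0$ and $q\sim q(\sigma)$ on $I$. As in Step 1, the complement of $I$ contributes $o(G)$ to $P_\ell F'(\sigma)$ and to $q(\sigma)P_\ell(T-F)(\sigma)$. Hence
\[
G(\sigma,\ell)\sim q(\sigma)P_\ell(T-F)(\sigma).
\]
Since $M$ is bounded, $T-\cT(\sigma)=P_\ell(T-F)(\sigma)+O(G)\sim P_\ell(T-F)(\sigma)$. We conclude that $\cT'(\sigma)\sim q(s')(T-F(s'))=F'(s')$.
\end{proof}

The error term in (ii) cannot be improved, for any tail to which it applies.

\begin{prop}\label{prop-sharp}
Let $F$ be admissible with $F''/F'=o(\Lambda^{-1/2})$, and let $0<\delta\le1$. There are data satisfying \eqref{eq-B} and $|\phi_0-F|\le\delta\Lambda^{1/2}F'$ for large $s$, for which \eqref{eq-rate} fails.
\end{prop}

\begin{proof}
Let $\zeta\not\equiv0$ be smooth, odd and supported in $[-1,1]$, with $\zeta\ge0$ on $[0,1]$ and $|\zeta|,|\zeta'|\le1/2$. Then $P_1\zeta'(0)>0$, by an integration by parts. Put $\sigma_j=2^j$, $r_j=\Lambda(\sigma_j)^{1/2}$ and, with $j_0$ large,
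\[
\hat F(s)=F(s)+\delta\sum_{j\ge j_0}F'(\sigma_j)\,r_j\,\zeta\Big(\frac{s-\sigma_j}{r_j}\Big).
\]
For $s=\sigma_j+O(r_j)$ we have $F'(s)\sim F'(\sigma_j)$. Hence $\hat F'/F'\in[1/4,2]$ and $\hat F''/\hat F'=O(\Lambda^{-1/2})$, so $\hat F$ is admissible, with the same limit $T$. Choose continuous $u_0>0$ with $\phi_0<T$ everywhere and $\phi_0=\hat F$ for large $s$.

Apply case (i) of Theorem \ref{thm-main} to $\hat F$, and let $\hat\cT$ be the resulting front. The corresponding $\hat\ell$ satisfies $\hat\ell(\sigma_j)\sim r_j^2$, so \eqref{eq-Tprime} gives
\[
\hat\cT'(\sigma_j)\sim F'(\sigma_j)\big(1+\delta P_1\zeta'(0)\big).
\]
By \eqref{eq-position}, the times $t_j=\hat\cT(\sigma_j)$ satisfy $\hat F^{-1}(t_j)=\sigma_j+O(r_j)$. Then also $F^{-1}(t_j)=\sigma_j+O(r_j)$, and so $(F^{-1})'(t_j)\sim1/F'(\sigma_j)$. Therefore
\[
\frac{\sup R(\cdot,t_j)}{2(F^{-1})'(t_j)}\to\frac1{1+\delta P_1\zeta'(0)}<1 .\qedhere
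\]
\end{proof}

\section{Long Time Stability}\label{sec-stability}

In this section $\beta>0$ is fixed. As in \cite{CD}, we consider
\[
\bar u(x,t)=e^{\frac{2\beta}{1-m}t}u(e^{\beta t}x,t),
\]
whose cylindrical factor is $\phi(s+\beta t,\theta,t)$. Let $U_{\beta,K}$ be the soliton profile with cylindrical factor $\beta^{-1}\Phi(s+K)$. We write $\beta\phi_0=s+p(s,\theta)$ for $s\ge s_*$, set $p=0$ for $s<s_*$, and define
\[
\cG(s)=(P_{\ln s}\,\bar p)(s)=\sqrt{\frac{n-2}{4\pi\ln s}}\int_\R\exp\Big(-\frac{(n-2)(r-s)^2}{4\ln s}\Big)\,\bar p(r)\,dr ,
\]
where $\bar p$ is again the mean of $p$ over $S^{n-1}$.

\begin{thm}\label{thm-stab}
Let $0\le u_0\in L^1_{loc}(\R^n)$ and $K\in\R$. Assume that $|p|\le C(1+|s|)^\alpha$ for some $0<\alpha<1/2$. Consider the statements:
\begin{itemize}
\item[(a)] $\cG(s)\to K$ as $s\to\infty$;
\item[(b)] $\bar u(\cdot,t)\to U_{\beta,K}$ in $L^1_{loc}(\R^n)$ as $t\to\infty$;
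\item[(c)] there are $\alpha'<1/2$ and $C$ such that $|\beta\phi(s+\beta t,\theta,t)-s|\le Cs^{\alpha'}$ for all $s\ge C$ and $t\ge0$.
\end{itemize}
Then \textup{(a)} holds if and only if both \textup{(b)} and \textup{(c)} hold. If $p=o(\sqrt{\ln s})$, then \textup{(a)} and \textup{(b)} are equivalent. If \textup{(a)} holds and $u$ is locally bounded at some time, then the convergence is smooth on compact sets.
\end{thm}

In view of Remark \ref{rem-L1}, Theorem 3.1 of \cite{CD} is the implication (a)$\Rightarrow$(b) in the case $p\to K$. Condition (a) also holds for unbounded perturbations such as $p=K+s^\alpha\cos ks$ with $k^2>(n-2)\alpha$, or $p=K+s^\alpha Y(\theta)$ with $Y$ bounded and of mean zero.

\begin{proof}
By scaling we may take $\beta=1$. We first use the front $\cT(\sigma)=\sigma+K$, for which $L=\sigma+K$. Let $p_\sigma(s,\theta)=p(\sigma+s,\theta)-K$ for $|s|\le\sigma/2$, and $p_\sigma=0$ otherwise. Then $|p_\sigma|\le CL^\alpha$. In Proposition \ref{prop-outer} we take $H_0=s+p_\sigma$, so that
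\[
H(\cdot,-\xi)=s+P_{\ln(L/\xi)}p_\sigma .
\]
For fixed $\xi\ge1$, uniformly in $|s|\le2\sigma^{1/4}$,
\begin{equation}\label{eq-freeze}
\begin{split}
P_{\ln(L/\xi)}\bar p_\sigma(s)&=P_{\ln((L+s)/\xi)}\bar p_{\sigma+s}(0)+o(1),\\
P_{\ln L}\bar p_\sigma(s)&=\cG(\sigma+s)-K+o(1).
\end{split}
\end{equation}
Indeed, the truncations contribute $o(1)$ by Gaussian decay, the heat times differ by $O(\sigma^{-3/4})$, and $|\partial_\tau P_\tau\bar p_\sigma|\le CL^\alpha$ for $\tau\ge1$.

\emph{\textup{(a)} implies \textup{(b)} and \textup{(c)}.} Fix $\alpha<\alpha_1<\alpha_2<\alpha_3<\alpha'<1/2$. We claim that
\begin{equation}\label{eq-three}
\sup\big\{\xi^{-\alpha'}|P_{\ln(L/\xi)}p_\sigma(s,\theta)|:\ 1\le\xi\le L,\ |s|\le\sigma^{1/4},\ \theta\in S^{n-1}\big\}\to0 .
\end{equation}
Put $\tau=\ln(L/\xi)$. A term bounded by $Ce^{-\alpha_1\tau}L^\alpha=CL^{\alpha-\alpha_1}\xi^{\alpha_1}$ is negligible in \eqref{eq-three}. This disposes of the range $\tau\le1$. It also disposes of $P_\tau(p_\sigma-\bar p_\sigma)$, which is $O(e^{-a(n-1)\tau}L^\alpha)$ with $a(n-1)>1$.

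Let $\zeta(\kappa)$ be a smooth even cutoff, equal to $1$ for $a\kappa^2\le\alpha_2$ and to $0$ for $a\kappa^2\ge\alpha_3$. Let $\mathcal K_1$ and $\mathcal K_2$ be the kernels of the Fourier multipliers $\zeta(\kappa)\xi^{a\kappa^2}$ and $(1-\zeta(\kappa))e^{-a\tau\kappa^2}$. Then
\[
P_\tau\bar p_\sigma=\mathcal K_1*P_{\ln L}\bar p_\sigma+\mathcal K_2*\bar p_\sigma .
\]
For $\tau\ge1$ the second multiplier has $H^1(\R)$ norm at most $Ce^{-\alpha_1\tau}$. So $\|\mathcal K_2\|_{L^1}\le Ce^{-\alpha_1\tau}$, and the second term is negligible. The first multiplier has fixed compact support, and its first four derivatives are $O(\xi^{\alpha'})$. Hence $|\mathcal K_1(r)|\le C\xi^{\alpha'}(1+|r|)^{-4}$. By (a) and \eqref{eq-freeze}, the first term is at most $C\xi^{\alpha'}(o(1)+L^\alpha\sigma^{-3/4})$. This proves \eqref{eq-three}.

By \eqref{eq-three} and Proposition \ref{prop-outer}, the solution follows $\cT$ with parameters $\alpha',0,0$. Now (c) follows from \eqref{eq-O1}, and (b) from Proposition \ref{prop-L1}. The assertion on smooth convergence follows from Proposition \ref{prop-smooth}.

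\emph{\textup{(b)} and \textup{(c)} imply \textup{(a)}.} We may assume $\alpha'\ge\alpha$. For $\xi$ large, (c) shows that $h=\phi^\sigma+t$ satisfies the hypothesis of Proposition \ref{prop-outer} with exponent $\alpha'$ and with $B$ independent of $\xi$ and $\sigma$. By (c) and interior estimates, the convergence in (b) is locally uniform for large $s$. So $h(0,\theta,-\xi)\to\Phi(\xi)-\xi$ as $\sigma\to\infty$, and
\[
\limsup_{\sigma\to\infty}|P_{\ln(L/\xi)}\bar p_\sigma(0)|\le\omega(\xi):=A\xi^{2\alpha'-1}+|\Phi(\xi)-\xi| .
\]
By \eqref{eq-freeze} the same bound holds uniformly on $|s|\le\sigma^{1/4}$. Applying $P_{\ln\xi}$, and using $|p_\sigma|\le CL^\alpha$ outside this interval, we obtain $\limsup|\cG-K|\le\omega(\xi)$. Finally, $\omega(\xi)\to0$ as $\xi\to\infty$.

\emph{\textup{(b)} implies \textup{(a)} when $p=o(\sqrt{\ln s})$.} Case (ii) of Theorem \ref{thm-main} applies with $F(s)=s$. Here $\ell=\ln\sigma$, and the solution follows the front $\cT(\sigma)=\sigma+\cG(\sigma)$, which has $\cT'\to1$. If $K'$ is a finite limit point of $\cG$, then $\bar u\to U_{1,K'}$ along a sequence of times, so $K'=K$. Since $\cG$ is continuous, it remains to exclude $\cG\to+\infty$ and $\cG\to-\infty$.

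If $\cG\to+\infty$, then \eqref{eq-O1} gives $\phi(s+t,\theta,t)\ge\frac12(s+\cG(s+t))\to\infty$ as $t\to\infty$, locally uniformly in $s$. This contradicts (b).

If $\cG\to-\infty$, let $s$ range over a compact set, and put $\sigma=s+t$ and $t'=\cT(\sigma)-\Xi\cT'(\sigma)$. For large $t$ we have $t'<t$, and $t/t'\to1$. By \eqref{eq-AB} and \eqref{eq-O1},
\[
\phi(s+t,\theta,t)\le(t/t')\,\phi(\sigma,\theta,t')\le2\Xi .
\]
This contradicts (b), because $\Phi$ is unbounded.
\end{proof}

\section{Examples of Singularities Modeled on Breathers}\label{sec-breather}

For $p=s^\alpha\cos ks$ with $k^2=(n-2)\alpha$, the growth of $p$ exactly balances the damping by the heat equation. We show that this balance produces a new singularity model.

\begin{thm}\label{thm-breather}
Let $0<\alpha<1/2$, $k=\sqrt{(n-2)\alpha}$ and $\eta\ne0$. There is a complete, rotationally symmetric, eternal solution $g_\infty(t)$ of the Yamabe flow on $\R^n$, with bounded curvature and $R>0$, whose cylindrical factor satisfies
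\begin{equation}\label{eq-Psi}
\Psi(s,t)=\xi+\eta\,\xi^\alpha\cos ks+O(\xi^{2\alpha-1})\qquad\text{as }\xi=s-t\to\infty .
\end{equation}
The metrics $g_\infty(t)$ and $g_\infty(t')$ are isometric if $t-t'\in\frac{2\pi}k\mathbb Z$, and are not homothetic otherwise. In particular $g_\infty$ is not a soliton.

Moreover, let $F$ be an admissible tail with $F''/F'=O(1/s)$ and $F/F'=O(s^2)$. Assume \eqref{eq-B} and
\begin{equation}\label{eq-data}
\phi_0=F+\eta\,F'\,(F/F')^\alpha\cos ks\qquad\text{for large }s.
\end{equation}
Then $\sup|\Rm(\cdot,t)|$ is comparable to $(F^{-1})'(t)$ as $t\to T$. Every blow-up limit at points where the curvature is comparable to this supremum is $g_\infty$, up to scaling, time translation and diffeomorphism.
\end{thm}

\begin{proof}
Take any solution as in the second part of the theorem, and use the front $\cT=F$. Then $L=F/F'\le C\sigma^2$. Also $F(s)\ge\int_{s/2}^sF'\ge sF'(s)/C$, so $F'/F=O(1/s)$. For $|s|\le\mu\ln L$ it follows that
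\[
\phi^\sigma(s,\theta,-L)-L=s+\eta L^\alpha\cos k(\sigma+s)+O(\sigma^{2\alpha-1}\ln^2\sigma),
\]
and the error tends to $0$. Let $H_0$ be the left side for these $s$, and $s+\eta L^\alpha\cos k(\sigma+s)$ elsewhere. Since $ak^2=\alpha$,
\[
H(s,\theta,-\xi)=s+\eta\,\xi^\alpha\cos k(\sigma+s)+o(1)
\]
uniformly on $\cC$ and for $1\le\xi\le L$. By Proposition \ref{prop-outer}, the solution follows $F$ with parameters $\alpha,\eta,k$.

By Proposition \ref{prop-smooth}, $u^{\sigma_j}$ converges smoothly to a positive eternal solution $V$ along some sequence $\sigma_j\to\infty$ in $\frac{2\pi}k\mathbb Z$. Let $\Psi$ be its cylindrical factor and $g_\infty$ its metric. Then \eqref{eq-O3} gives \eqref{eq-Psi}, and by Lemma \ref{lem-mass} $V$ is a model with phase $0$. By Proposition \ref{prop-L1}, every model with phase $0$ is the limit of the same sequence. So $V$ is the only such model, and in particular it does not depend on $F$ or $u_0$. Rotations and the shift $(s,t)\mapsto(s+2\pi/k,t+2\pi/k)$ preserve the class of models with phase $0$. Hence $\Psi$ is independent of $\theta$, and
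\[
\Psi(s+2\pi/k,\,t+2\pi/k)=\Psi(s,t).
\]

Completeness follows from \eqref{eq-Psi}. The curvature is bounded by \eqref{eq-farcurv} and periodicity. Passing to the limit in \eqref{eq-AB} gives $R\ge0$. We have $R_t=(n-1)\Delta_gR+R^2$, and $g_\infty$ is not static on any time interval by \eqref{eq-Psi}. So the strong maximum principle gives $R>0$.

Suppose that $g_\infty(t')=c\,\varphi^*g_\infty(t)$ for some $c>0$ and some diffeomorphism $\varphi$. Then $\varphi$ is a conformal diffeomorphism of $\R^n$. By Liouville's theorem it is a similarity, with ratio $e^{s_0}$, say. Letting $s\to\infty$ in \eqref{eq-Psi}, we find
\[
s-t'+\eta s^\alpha\cos ks=c\,\big(s+s_0-t+\eta s^\alpha\cos k(s+s_0)\big)+o(1).
\]
Comparing the terms of order $s$, $s^\alpha$ and $1$ gives, in turn, $c=1$, $ks_0\in2\pi\mathbb Z$ and $t-t'=s_0$.

Finally, $\Psi(s+\vartheta/k,t+\vartheta/k)$ defines a model with phase $\vartheta$. By Propositions \ref{prop-L1} and \ref{prop-smooth}, every sequence $u^{\sigma_j}$ with $\sigma_j\to\infty$ subconverges smoothly to one of these models. Together with \eqref{eq-farcurv}, this shows that $\sup|\Rm|$ is comparable to $(F^{-1})'$. It also shows that points of comparable curvature stay in a bounded set after rescaling, which proves the last assertion.
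\end{proof}

\begin{remark}
For $F=T-1/s$, condition \eqref{eq-data} gives $T-\phi_0\sim1/s$, and we may choose $u_0$ smooth and positive with $\phi_0<T$. These data satisfy the hypotheses of \cite[Theorem 4.1]{CD}, and the curvature blows up like $(T-t)^{-2}$. For $F=\sqrt s$, smooth positive data obeying \eqref{eq-data} satisfy the hypotheses of \cite[Theorem 4.2]{CD}, and the curvature grows like $t$. Thus both classes of type II singularities in \cite{CD} contain examples which are not modeled on a soliton.
\end{remark}

\begin{remark}
By periodicity and \eqref{eq-farcurv}, the scalar curvature of $g_\infty$ attains its maximum over space-time. Daskalopoulos and Sesum \cite{DS} proved that a complete, locally conformally flat eternal solution with bounded curvature, positive Ricci curvature and such a maximum is a steady soliton. Theorem \ref{thm-breather} shows that positive Ricci curvature cannot be replaced there by positive scalar curvature.
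\end{remark}

\end{document}
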